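\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Reconstructing distances from the deck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deck of a graph is the multiset of its vertex-deleted subgraphs. The
Reconstruction Conjecture implies that the deck determines the diameter. In
2003, Gupta, Mangal and Paliwal showed that it determines whether the
diameter is two. We prove that the diameter of a connected graph on
$n\ge 3$ vertices is reconstructible whenever the minimum degree is different
from two, and also whenever the diameter is at most $n/7$. For the same graphs
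we reconstruct the number of pairs of vertices at each distance, and hence the
Wiener index. For arbitrary connected graphs, these numbers are determined by
the deck together with the diameter.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{card} of a graph $G$ is
a graph $G-z$ with $z\in V(G)$, taken up to isomorphism, and the \emph{deck} of
$G$ is the multiset of its cards. A parameter of $G$ is \emph{reconstructible}
if it takes the same value on every graph with the deck of $G$. A class of
graphs is \emph{recognisable} if membership of the class is reconstructible.

Kelly~\cite{Kelly} and Ulam~\cite{Ulam} conjectured that the deck of a graph
with at least three vertices determines the graph up to isomorphism. Much of the
evidence for this comes from parameters that have been reconstructed one at a
time. The degree sequence and connectedness are classical examples.
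Tutte~\cite{Tutte} added the chromatic and characteristic polynomials and the
number of Hamilton cycles, and Bilinski, Kwon and Yu~\cite{BKY} showed that
planar graphs are recognisable. See \cite{Bondy,BH} for surveys.

The diameter is one of the most basic parameters missing from this list, even
though it plays a part in the study of the conjecture itself. Gupta, Mangal and
Paliwal~\cite{GMP} proved that the graphs of diameter two are recognisable, as
are the graphs $G$ with $\diam G=\diam\overline G=3$, and they reduced the
conjecture to these two classes. Further reductions in this direction were given
by Monikandan and Ramachandran~\cite{MR} and, recently, by Aravind and
Monikandan~\cite{AM}. As far as we know, it has been open for each $d\ge3$
whether the graphs of diameter $d$ are recognisable. The difficulty is that a
large distance is witnessed by the absence of short paths. Two vertices that are
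far apart on a card may be close in the graph, through the deleted vertex.

Our main theorem settles the problem outside one narrow class of graphs. We
write $\delta(G)$ for the minimum degree of $G$.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph on $n\ge3$ vertices. If $\delta(G)\neq2$, or if
$\diam G\le n/7$, then the diameter of $G$ is reconstructible.
\end{theorem}

In particular, for every $d$ the graphs of diameter $d$ are recognisable among
graphs on at least $7d$ vertices, and the diameter of every $3$-connected graph
is reconstructible. We do not settle the case in which the minimum degree is
exactly two and the diameter is greater than $n/7$. Section~\ref{sec:end}
describes what a counterexample there would have to look like.

Let $N_d(G)$ be the number of unordered pairs of distinct vertices at distance
at most $d$ in $G$. Below the diameter, we can reconstruct these numbers with no
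exceptions.

\begin{theorem}\label{thm:below}
Let $G$ and $H$ be connected graphs on $n\ge3$ vertices with the same deck. Then
$N_d(G)=N_d(H)$ for every $d<\min\{\diam G,\diam H\}$.
\end{theorem}

Since $N_d(G)=\binom n2$ for $d\ge\diam G$, the deck and the diameter together
determine every $N_d(G)$. The two theorems therefore give the following. Recall
that the \emph{Wiener index} is the sum of the distances between all pairs of
vertices.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, the number of pairs of vertices
of $G$ at each distance is reconstructible. In particular, so is the Wiener
index of $G$.
\end{corollary}

Our starting point is the technique for counting extensions introduced by
Groenland, Johnston, Scott and Tan~\cite[Section 5.1]{GJST} in their work on
reconstructing trees from small cards. They showed by inclusion--exclusion that
the balls around the copies of a given subgraph can be counted from the cards,
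provided that none of the balls is too large to be seen on a card. We apply the
same principle to the union of all short walks between two vertices. Such a
union has small diameter, so it cannot be the whole of a graph of large diameter,
and this proves Theorem~\ref{thm:below}. The proviso fails just where we need it
for Theorem~\ref{thm:main}, so most of the paper analyses the spanning term that
is then left over. Isolating spanning terms in expansions of this kind is a
theme that goes back to Tutte~\cite{Tutte} and Kocay~\cite{Kocay}.

Section~\ref{sec:prelim} contains Kelly's Lemma and a simple bound on distances.
We prove Theorem~\ref{thm:below} in Section~\ref{sec:count} and
Theorem~\ref{thm:main} in Section~\ref{sec:diam}, and finish with some open
problems in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kelly's Lemma}

By a \emph{copy} of $F$ we mean an induced subgraph isomorphic to $F$.

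\begin{lemma}[Kelly \cite{Kelly}]\label{lem:kelly}
Let $G$ and $H$ be $n$-vertex graphs with the same deck, and let $F$ have fewer
than $n$ vertices. Then $G$ and $H$ contain the same number of copies of $F$.
\end{lemma}

Indeed, each copy of $F$ appears on exactly $n-|V(F)|$ cards. Suppose in
addition that $G-z\cong H-z'$. By subtraction, $z$ and $z'$ lie in the same
number of copies of $F$. For $n\ge4$ it follows that they have the same degree
and lie in the same number of triangles. A vertex is \emph{simplicial} if its
neighbours form a clique, so $z$ is simplicial if and only if $z'$ is. We also
use the standard fact that connectedness is reconstructible for $n\ge3$
(see~\cite{BH}).

\subsection{Full sets}

The length of a walk is its number of edges, and a shortest path between two
vertices is a \emph{geodesic}. Disconnected graphs have infinite diameter.

\begin{lemma}\label{lem:two}
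If vertices $x$ and $y$ lie on $u$--$v$ walks of lengths $d_1$ and $d_2$
respectively, then $\dist(x,y)\le\lfloor (d_1+d_2)/2\rfloor$.
\end{lemma}
\begin{proof}
Cut the first walk at $x$ and the second at $y$. The four pieces form two
$x$--$y$ walks, one through $u$ and one through $v$, of total length $d_1+d_2$.
\end{proof}

Fix a graph $X$, distinct vertices $u,v$ and an integer $d\ge1$. A
\emph{short walk} is a $u$--$v$ walk of length at most $d$. A set
$U\subseteq V(X)$ containing $u$ and $v$ is \emph{full} if each of its vertices
lies on a short walk in $X[U]$. The vertex set of a short walk is full, and a
union of full sets is full. By Lemma~\ref{lem:two},
\begin{equation}\label{eq:fulldiam}
\diam X[U]\le d\quad\text{for every full set }U.
\end{equation}

\section{Counting pairs at a given distance}\label{sec:count}

Keep $X$, $u$, $v$ and $d$ as above. For $U\supseteq\{u,v\}$, let $f(U)=1$ if
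$X[U]$ contains a short walk and $f(U)=0$ otherwise. Define
\[
c_{uv}(U)=\sum_{\{u,v\}\subseteq Y\subseteq U}(-1)^{|U\setminus Y|}f(Y),
\qquad\text{so that}\qquad
f(U)=\sum_{\{u,v\}\subseteq Y\subseteq U}c_{uv}(Y).
\]
The number $c_{uv}(U)$ depends only on $d$ and the isomorphism type of
$(X[U],u,v)$.

\begin{lemma}\label{lem:support}
If $c_{uv}(U)\ne0$, then every vertex of $U$ lies on an induced $u$--$v$ path of
length at most $d$ in $X[U]$. In particular, $U$ is full.
\end{lemma}
\begin{proof}
Some $f(Y)$ with $Y\subseteq U$ is non-zero, so there is such a path through $u$
and $v$. Suppose that $z\in U\setminus\{u,v\}$ lies on no such path. Geodesics
are induced, so $f(Y)=f(Y\setminus\{z\})$ for every $Y\subseteq U$. The terms of
$c_{uv}(U)$ then cancel in pairs.
\end{proof}

For a graph $X$, let $w_d(X)$ be the sum of $c_{uv}(V(X))$ over all unordered
pairs $\{u,v\}$ of distinct vertices. This is an isomorphism invariant. By
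Lemma~\ref{lem:support} and \eqref{eq:fulldiam}, we have $w_d(X)=0$ whenever
$\diam X>d$.

\begin{lemma}\label{lem:top}
If $G$ and $H$ have the same deck, then
\[
N_d(H)-N_d(G)=w_d(H)-w_d(G).
\]
\end{lemma}
\begin{proof}
Summing $f(V(X))=\sum_U c_{uv}(U)$ over all pairs $\{u,v\}$ gives
\[
N_d(X)=\sum_{U\subseteq V(X)}w_d(X[U]).
\]
By Lemma~\ref{lem:kelly}, the terms with $U\ne V(X)$ have the same sum for $X=G$
and for $X=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
If $d$ is less than both diameters, then $w_d(G)=w_d(H)=0$, and
Lemma~\ref{lem:top} applies.
\end{proof}

The spanning term does not vanish in general. Suppose that $X$ consists of $t$
internally disjoint $u$--$v$ paths of length $d\ge2$. Then
$c_{uv}(V(X))=(-1)^{t-1}$. We shall use the sign of this term as well as the
fact that it is non-zero.

\section{Reconstructing the diameter}\label{sec:diam}

Throughout this section, $G$ and $H$ are connected $n$-vertex graphs with the
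same deck such that
\[
D:=\diam H<\diam G.
\]
The two connected graphs on three vertices have different numbers of edges, so
we may assume that $n\ge4$. We prove the following two statements.

\begin{lemma}\label{lem:long}
We have $n\le 7D-5$.
\end{lemma}

\begin{lemma}\label{lem:deg}
We have $\delta(G)=\delta(H)=2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a connected graph has the same deck as a graph of different
diameter. The second graph is also connected, so we can name the two graphs $G$
and $H$ as above. By Lemmas~\ref{lem:long} and~\ref{lem:deg}, both have minimum
degree two and diameter greater than $n/7$.
\end{proof}

Write $V=V(H)$. Since $N_D(H)=\binom n2>N_D(G)$ and $w_D(G)=0$,
Lemma~\ref{lem:top} gives $w_D(H)>0$. We can therefore fix two vertices $u,v$ of
$H$ with
\[
c_{uv}(V)>0,
\]
where $d=D$. From now on, short walks, full sets and the function $f$ refer to
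$H$, $u$, $v$ and $D$. By Lemma~\ref{lem:support}, the set $V$ is full.

Call a non-empty set $S$ of vertices of $X\in\{G,H\}$ \emph{removable} if
$\diam(X-S)\le D$. The proof compares the removable sets of the two graphs. In
$G$, they all meet one fixed pair of vertices. In $H$, the positive spanning
term produces at least three disjoint removable sets.

We deal with vertices of small degree in Section~\ref{sec:small} and find the
removable sets of $H$ in Section~\ref{sec:strands}. We count them in
Section~\ref{sec:remov}, which proves Lemma~\ref{lem:long}. The proof of
Lemma~\ref{lem:deg} is completed in Section~\ref{sec:three}.

\subsection{Vertices of small degree}\label{sec:small}

\begin{lemma}\label{lem:small}
Neither $G$ nor $H$ has a simplicial vertex. In particular,
$\delta(G)=\delta(H)\ge2$. Moreover, neither graph has a vertex of degree two
whose neighbours both have degree two.
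\end{lemma}
\begin{proof}
Suppose that $z$ is simplicial in $H$. It is not an interior vertex of any
induced path, so Lemma~\ref{lem:support} lets us assume that $z=u$. By the same
lemma, every vertex of $H-u$ lies on a path in $H-u$ of length at most $D-1$
from the clique $N(u)$ to $v$. Given two vertices $x,y$ of $H-u$, their two
paths and at most one edge of the clique form two $x$--$y$ walks of total length
at most $2(D-1)+1$. Hence $\diam(H-u)\le D-1$. The connected graph $G$ is
obtained from a copy of $H-u$ by adding one vertex, so $\diam G\le D$, a
contradiction.

Thus $H$ has no simplicial vertex. By the remarks after Lemma~\ref{lem:kelly},
$G$ has none either, and the two graphs have the same degrees. Leaves are
simplicial, so these degrees are at least two.

Finally, suppose that one of the graphs has a vertex $z$ of degree two whose
neighbours both have degree two. These neighbours are leaves on the card of $z$.
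The other graph is obtained from this card by adding a vertex of degree two,
which must be joined to both leaves. So $G\cong H$, a contradiction.
\end{proof}

\subsection{Strands}\label{sec:strands}

A $u$--$v$ geodesic does not cover $V$, since $H$ is not a path. So there are
full sets other than $V$. Let $V\setminus R_1,\dots,V\setminus R_t$ be the
maximal ones, and call $R_1,\dots,R_t$ the \emph{strands}. They are non-empty
and avoid $u$ and $v$. The union of two different maximal sets is full and hence
equals $V$, so the strands are pairwise disjoint. Note that $V$ is the only full
set that meets every strand.

\begin{lemma}\label{lem:strands}
The strands have the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0mm]
\item A short walk that meets a strand contains the whole strand.
\item If $W_i$ is a short walk meeting $R_i$ for each $i$, then
$W_1,\dots,W_t$ cover $V$.
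\item For each vertex $z$ there is an $i$ such that every short walk meeting
$R_i$ contains $z$.
\item We have $t\ge3$. If $t=3$, then every short walk meets a strand, and for
each $i$ there is a short walk that meets $R_i$ and no other strand.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding a short walk that meets $R_i$ to $V\setminus R_i$ gives a larger full
set, which must be $V$. This proves (i). The walks in (ii) cover a full set that
meets every strand. For (iii), the short walks avoiding $z$ cover a set that is
empty or is a full set other than $V$. This set misses some $R_i$.

For (iv), write $R_I=\bigcup_{i\in I}R_i$. By inclusion--exclusion and
Lemma~\ref{lem:support},
\[
\sum_{I\subseteq[t]}(-1)^{|I|}f(V\setminus R_I)
=\sum_{Y\text{ meets every strand}}c_{uv}(Y)=c_{uv}(V)>0.
\]
(This is a case of Rota's crosscut theorem~\cite{Rota}.) We have
$f(V\setminus R_I)=1$ when $|I|\le1$. So the left-hand side is $0$ if $t=1$, and
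at most $0$ if $t=2$. If $t=3$, it equals
\[
-2+\sum_{|I|=2}f(V\setminus R_I)-f(V\setminus R_{[3]}).
\]
This is positive only if all three terms with $|I|=2$ equal $1$ and
$f(V\setminus R_{[3]})=0$.
\end{proof}

We next describe a single strand $R$. Let $\alpha(x)$ and $\beta(x)$ be the
distances in $H$ from $x$ to $u$ and to $v$. For $x\notin R$, let $\alpha_0(x)$
and $\beta_0(x)$ be the corresponding distances in $H-R$. Since $V\setminus R$
is full,
\begin{equation}\label{eq:ab}
\alpha_0(x)+\beta_0(x)\le D\quad\text{for every }x\notin R.
\end{equation}
An \emph{outside neighbour} of a vertex of $R$ is a neighbour that is not in
$R$.

\begin{lemma}\label{lem:path}
The strand $R$ induces a path $z_1\dots z_m$, and there is an $L\le D$ such that
$\alpha(z_i)=\alpha(z_1)+i-1$ and $\alpha(z_i)+\beta(z_i)=L$ for all $i$. Let
$x$ be an outside neighbour of $z_i$.
\begin{enumerate}[label=(\roman*),itemsep=0mm]
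\item If $i>1$ and $\alpha_0(x)+1+\beta(z_i)\le D+1$, then
$\{z_1,\dots,z_{i-1}\}$ is removable.
\item If $i<m$ and $\alpha(z_i)+1+\beta_0(x)\le D+1$, then
$\{z_{i+1},\dots,z_m\}$ is removable.
\item If $1<i<m$, then the inequalities in (i) and (ii) both hold.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be the minimum of $\alpha+\beta$ on $R$, and let $W$ be a $u$--$v$ walk
of length $L$ that meets $R$. As $V$ is full, $L\le D$. By
Lemma~\ref{lem:strands}(i), $W$ contains $R$. By the minimality of $L$, each
$z\in R$ has $\alpha(z)+\beta(z)=L$ and occurs on $W$ only at position
$\alpha(z)$.

Suppose that a vertex $x\notin R$ occurs on $W$ between two vertices of $R$. Cut
$W$ at this occurrence. Complete the first part by an $x$--$v$ geodesic of $H-R$,
and the second by a $u$--$x$ geodesic of $H-R$. By \eqref{eq:ab}, the resulting
$u$--$v$ walks have total length at most $L+D$, so one of them is short. It
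meets $R$ without containing it, contrary to Lemma~\ref{lem:strands}(i). Hence
the vertices of $R$ are consecutive on $W$. The path they form is induced
because $\alpha$ increases by one at each step.

For (i), follow a geodesic of $H-R$ from $u$ to $x$, step to $z_i$, and follow
$W$ to $v$. This walk has length $\alpha_0(x)+1+\beta(z_i)\le D+1$, and it meets
$R$ in $\{z_i,\dots,z_m\}$. Every vertex outside $R$ lies on a short walk
avoiding $R$. So Lemma~\ref{lem:two} shows that in $H-\{z_1,\dots,z_{i-1}\}$,
each vertex outside $R$ is within distance $D$ of every other vertex. The
remaining vertices of $R$ lie on a path of length less than $D$. This proves
(i), and (ii) is symmetric.

For (iii), the two left-hand sides are the lengths of $u$--$v$ walks that meet
$R$ without containing it. So each is at least $D+1$. By \eqref{eq:ab} their sum
is at most $2D+2$, so both equal $D+1$.
\end{proof}

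A \emph{link} in $G$ or $H$ is a path with three or four vertices whose interior
vertices have degree two in that graph. It is removable if its vertex set is.

\begin{lemma}\label{lem:contains}
Every strand contains a removable vertex, a removable pair of vertices or a
removable link.
\end{lemma}
\begin{proof}
If no interior vertex of $z_1\dots z_m$ has an outside neighbour, let $S=R$.
This is removable by \eqref{eq:fulldiam}. Otherwise, let $z_i$ be the first
interior vertex with an outside neighbour, and let $S=\{z_1,\dots,z_{i-1}\}$.
This is removable by Lemma~\ref{lem:path}. In both cases $S$ is a path whose
interior vertices have degree two. By Lemma~\ref{lem:small}, it has at most two
interior vertices.
\end{proof}

\subsection{Counting removable sets}\label{sec:remov}

Fix vertices $a,b$ of $G$ at distance greater than $D$. Deleting vertices cannot
decrease a distance, so every removable set of $G$ meets $\{a,b\}$. Choose
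distinct vertices $a',b'$ of $H$ with $H-a'\cong G-a$ and $H-b'\cong G-b$.

\begin{lemma}\label{lem:pairs}
Every removable vertex of $H$ is $a'$ or $b'$. At most one removable pair of
vertices of $H$ is disjoint from $\{a',b'\}$.
\end{lemma}
\begin{proof}
Let $s\in\{1,2\}$. The removable $s$-sets correspond to the induced subgraphs
with $n-s$ vertices and diameter at most $D$. By Lemma~\ref{lem:kelly}, $G$ and
$H$ have the same number of them. The number of removable $s$-sets containing a
vertex $z$ is the number of such subgraphs on the card of $z$. Summing over the
removable $s$-sets of each graph, we obtain
\[
\sum_{S\subseteq V(H)}\bigl(|S\cap\{a',b'\}|-1\bigr)
=\sum_{S\subseteq V(G)}\bigl(|S\cap\{a,b\}|-1\bigr)\ge0.
\]
So in $H$, at least as many removable $s$-sets contain both of $a',b'$ as
contain neither. No $1$-set contains both, and only one $2$-set does.
\end{proof}

\begin{lemma}\label{lem:links}
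At most four removable links of $H$ are disjoint from $\{a',b'\}$.
\end{lemma}
\begin{proof}
For a vertex $z$ of $X\in\{G,H\}$, let $\lambda(z)$ be the number of removable
links with $z$ as an end. We first show that $\lambda(z)$ is determined by the
card $X-z$. Since $\delta(X)\ge2$, the leaves of the card are exactly the
neighbours of $z$ that have degree two in $X$. Let $y$ be such a leaf and let
$y^+$ be its neighbour on the card. As $y$ is not simplicial in $X$, the vertex
$y^+$ is not adjacent to $z$, and so it has the same degree on the card as in
$X$. The links starting with $zy$ are $zyy^+$ and, if $y^+$ has degree two, the
extension of this path by the other neighbour of $y^+$. Whether these are
removable can be read from the card.

It follows that $\lambda(a)=\lambda(a')$ and $\lambda(b)=\lambda(b')$. It also
follows that $G$ and $H$ have the same number $\Lambda=\frac12\sum_z\lambda(z)$
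of removable links. Let $p$ be the number of links of $G$ with $a$ or $b$ as an
interior vertex. Let $q$ be the number of links of $H$ whose ends are $a'$ and
$b'$, and let $r$ be the number of removable links of $H$ disjoint from
$\{a',b'\}$. Counting in $H$ and then in $G$ gives
\[
\lambda(a')+\lambda(b')-q+r\le\Lambda\le\lambda(a)+\lambda(b)+p.
\]
Thus $r\le p+q$.

By Lemma~\ref{lem:small}, a vertex of degree two has at most one neighbour of
degree two. So it is an interior vertex of at most two links and an end of at
most one, and no link has two ends of degree two. Recall that $a',b'$ have the
same degrees as $a,b$. If both degrees are two, then $p\le4$ and $q=0$. If
exactly one is two, then $p\le2$ and $q\le1$.

If neither degree is two, then $p=0$. Suppose that $H$ has two links of the same
length with ends $a'$ and $b'$. Their interiors are disjoint, and deleting either
interior does not change the distances between the remaining vertices. So both
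interiors are removable, contrary to Lemma~\ref{lem:pairs}. Hence $q\le2$. In
every case $r\le4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
The strands are disjoint, so at most two of them meet $\{a',b'\}$. By
Lemmas~\ref{lem:contains}, \ref{lem:pairs} and~\ref{lem:links}, there are at
most five others. So $t\le7$, and Lemma~\ref{lem:strands}(ii) shows that $V$ is
covered by at most seven short walks. Each has at most $D-1$ vertices other than
$u$ and $v$, which gives $n\le 2+7(D-1)$.
\end{proof}

\subsection{Minimum degree at least three}\label{sec:three}

When there are no links, the count above leaves exactly three strands. We show
that the strand missing $a'$ and $b'$ forces three removable vertices elsewhere.

\begin{proof}[Proof of Lemma~\ref{lem:deg}]
By Lemma~\ref{lem:small}, it is enough to obtain a contradiction from
$\delta(H)\ge3$. In this case $H$ has no links. By Lemmas~\ref{lem:contains}
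and~\ref{lem:pairs}, at most one strand is disjoint from $\{a',b'\}$. So $t=3$,
and we may assume that $R=R_1$ is disjoint from $\{a',b'\}$. No vertex of $R$ is
removable.

We use the notation of Lemma~\ref{lem:path} for $R$. Since $R$ is removable,
$m\ne1$. If $m\ge3$, then $z_2$ has an outside neighbour, which makes $z_1$
removable. Hence $R=\{z_1,z_2\}$. Put
\[
k=\alpha(z_1)-1,\qquad k'=D-\beta(z_2)+1.
\]
From $\alpha(z_1)+1+\beta(z_2)=L\le D$ we get $k'\ge k+3$.

Let $x$ be an outside neighbour of $z_1$. As $z_2$ is not removable,
Lemma~\ref{lem:path}(ii) and \eqref{eq:ab} give
\[
D+2\le\alpha(z_1)+1+\beta_0(x)\le\alpha_0(x)+2+\beta_0(x)\le D+2.
\]
So equality holds throughout, and
\begin{equation}\label{eq:x}
\alpha_0(x)=k,\qquad\beta_0(x)=D-k.
\end{equation}
By symmetry, every outside neighbour $y$ of $z_2$ satisfies
\begin{equation}\label{eq:y}
\alpha_0(y)=k',\qquad\beta_0(y)=D-k'.
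\end{equation}
Choose distinct outside neighbours $x_1,x_2$ of $z_1$, and distinct outside
neighbours $y_1,y_2$ of $z_2$. A short walk in $H-R$ can visit $x_i$ only at
position $k$, and $y_j$ only at position $k'$. It therefore contains at most one
$x_i$ and at most one $y_j$.

For any $i$ and $j$, we can join a $u$--$x_i$ geodesic of $H-R$ to a
$y_j$--$v$ geodesic of $H-R$ through $z_1z_2$. The result is a short walk meeting
$R$. By \eqref{eq:x} and \eqref{eq:y}, it contains no vertex of
$\{x_1,x_2,y_1,y_2\}$ other than $x_i$ and $y_j$. So each of these four vertices
is avoided by some short walk meeting $R_1$. By Lemma~\ref{lem:strands}(iii),
each of them lies on all short walks meeting $R_2$ or on all short walks meeting
$R_3$.

By Lemma~\ref{lem:strands}(iv), for $h\in\{2,3\}$ there is a short walk $W_h$
that meets $R_h$ and no other strand. Neither of these walks contains both $x_i$
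or both $y_j$. After relabelling, every short walk meeting $R_2$ therefore
contains $x_1$ and $y_1$, and every short walk meeting $R_3$ contains $x_2$ and
$y_2$. It follows that
\begin{equation}\label{eq:cross}
\text{no short walk in $H-R$ contains both $x_1$ and $y_2$, or both $x_2$ and
$y_1$.}
\end{equation}
Indeed, such a walk would avoid the other two of the four vertices. It would
then meet no strand, contrary to Lemma~\ref{lem:strands}(iv).

By \eqref{eq:x} and \eqref{eq:y}, the walks $W_2$ and $W_3$ have length exactly
$D$. Write $W_2=p_0\dots p_D$ and $W_3=q_0\dots q_D$, so that $p_k=x_1$,
$p_{k'}=y_1$, $q_k=x_2$ and $q_{k'}=y_2$. In each of these walks, the part up to
position $k'$ and the part from position $k$ onwards are geodesics of $H-R$.
Thus
\begin{equation}\label{eq:levels}
\alpha_0(p_j)=\alpha_0(q_j)=j\ \ (j\le k'),\qquad
\beta_0(p_j)=\beta_0(q_j)=D-j\ \ (j\ge k).
\end{equation}
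The walk $W_1=p_0\dots p_kz_1z_2p_{k'}\dots p_D$ is short and meets $R_1$. By
Lemma~\ref{lem:strands}(ii), the walks $W_1,W_2,W_3$ cover $V$.

Now let $k<i<k'$. By \eqref{eq:levels}, the vertex $p_i$ can occur on $W_2$ or
$W_3$ only at position $i$, and \eqref{eq:cross} shows that $p_i\ne q_i$. Hence
$p_i$ lies on neither $W_1$ nor $W_3$. By \eqref{eq:x} and \eqref{eq:y}, it has
no neighbour in $R$. By \eqref{eq:levels}, each of its neighbours is then some
$p_j$ or $q_j$ with $|i-j|\le1$. An edge $p_iq_{i+1}$ or $p_iq_{i-1}$ would give
a walk contradicting \eqref{eq:cross}. Since $p_i$ has degree at least three, it
is adjacent to $q_i$.

We claim that $p_{k+1}$ is removable. Every other vertex lies on one of the
short walks $W_1$ and $W_3$, which avoid $p_{k+1}$, or on the path
$p_{k+2}\dots p_{k'-1}$. This path has length less than $D$, and it is part of
the walk
\[
q_0\dots q_{k+2}\,p_{k+2}\dots p_D,
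\]
which has length $D+1$ and avoids $p_{k+1}$. The claim follows from
Lemma~\ref{lem:two}.

By symmetry, $p_{k'-1}$ and $q_{k+1}$ are also removable. These three vertices
are distinct because $k'\ge k+3$, and this contradicts Lemma~\ref{lem:pairs}.
\end{proof}

\section{Conclusion}\label{sec:end}

Suppose that two connected $n$-vertex graphs have the same deck and different
diameters, and let $D$ be the smaller diameter. We have shown that both graphs
have minimum degree two and no simplicial vertex, and that neither has three
consecutive vertices of degree two. They have the same number of pairs at each
distance less than $D$. The graph of diameter $D$ is covered by at most seven
walks of length at most $D$ with the same ends. We expect that no such pair
exists.

\begin{problem}
Is the diameter reconstructible for $n$-vertex graphs with minimum degree two
and diameter greater than $n/7$?
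\end{problem}

The obstacle for our method is in Lemma~\ref{lem:links}. The card of a vertex of
degree two does not show its neighbours, so we cannot tell from the card whether
the vertex is interior to a removable link.

It would also be interesting to know what happens for smaller cards. The proof
of Lemma~\ref{lem:top} shows that $N_d(G)$ is determined by the induced
subgraphs on $\ell$ vertices among graphs in which no full set has more than
$\ell$ vertices. However, a graph can have diameter greater than $d$ and still
have a full set that misses only one vertex.

\begin{problem}
Is there a constant $c<1$ such that the diameter of every sufficiently large
$n$-vertex graph is determined by the multiset of its induced subgraphs on
$\lceil cn\rceil$ vertices?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AM} J.~A. Aravind and S.~Monikandan.
A reduction of the Reconstruction Conjecture using domination and vertex pair
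parameters. arXiv:2601.00620, 2026.

\bibitem{BKY} M.~Bilinski, Y.~S. Kwon and X.~Yu.
On the reconstruction of planar graphs.
\emph{J. Combin. Theory Ser. B}, 97:745--756, 2007.

\bibitem{Bondy} J.~A. Bondy.
A graph reconstructor's manual.
In \emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. 166,
pages 221--252, 1991.

\bibitem{BH} J.~A. Bondy and R.~L. Hemminger.
Graph reconstruction---a survey.
\emph{J. Graph Theory}, 1:227--268, 1977.

\bibitem{GJST} C.~Groenland, T.~Johnston, A.~Scott and J.~Tan.
Reconstruction from smaller cards. arXiv:2103.13359, 2021.

\bibitem{GMP} S.~K. Gupta, P.~Mangal and V.~Paliwal.
Some work towards the proof of the reconstruction conjecture.
\emph{Discrete Math.}, 272:291--296, 2003.

\bibitem{Kelly} P.~J. Kelly.
A congruence theorem for trees.
\emph{Pacific J. Math.}, 7:961--968, 1957.

\bibitem{Kocay} W.~L. Kocay.
On reconstructing spanning subgraphs.
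\emph{Ars Combin.}, 11:301--313, 1981.

\bibitem{MR} S.~Monikandan and S.~Ramachandran.
Graph reconstruction conjecture: reductions using complement, connectivity and
distance. \emph{Bull. Inst. Combin. Appl.}, 56, 2009.

\bibitem{Rota} G.-C. Rota.
On the foundations of combinatorial theory I. Theory of M\"obius functions.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 2:340--368, 1964.

\bibitem{Tutte} W.~T. Tutte.
All the king's horses. A guide to reconstruction.
In \emph{Graph Theory and Related Topics}, pages 15--33. Academic Press, 1979.

\bibitem{Ulam} S.~M. Ulam.
\emph{A Collection of Mathematical Problems}. Interscience, 1960.

\end{thebibliography}

\end{document}
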